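\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\T{\mathbb T}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\vol{\operatorname{vol}}
\newcommand\tr{\operatorname{tr}}
\newcommand\dep{\operatorname{dep}}
\newcommand\diag{\operatorname{diag}}
\newcommand\one{\mathbf 1}
\newcommand\cR{\mathcal R}
\newcommand\cL{\mathcal L}
\newcommand\cG{\mathcal G}
\newcommand\ee{\mathrm e}
\newcommand\ip[1]{\langle #1\rangle}

\begin{document}
\title[Multiproportional apportionments]
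{Asymptotic bias and existence of multiproportional apportionments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that votes are classified by district, party and possibly further
attributes, and that a divisor method has to give every class a prescribed
number of seats. We keep the votes fixed and let the house size be large and
random. For any system of margins, we find the limiting probability that an
apportionment exists, and show that the seat excess is asymptotically uniform
on an explicit zonotope. For the biproportional method this gives the bias,
the covariances and the joint distribution.

In three or more dimensions, we show that exact apportionments are rare in
large balanced tables. If there are $\ell$ parties, at least as many
districts, and $g$ further constraints, the probability is
$(g/\ell)^{g/4}$ up to a factor $\ee^{O(g)}$, and it is exponentially small
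for cubic tables. In $d$ dimensions, the least possible error in the margins
of a cubic table is typically of order $\sqrt d$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A parliament is usually meant to be proportional in more than one respect.
Each district should have its share of the seats, and so should each party,
and sometimes also each gender or ethnic group. Balinski and Demange
\cite{BD} extended the divisor methods to two such requirements. The table of
votes is multiplied by one factor for each district and one for each party,
and the entries are then rounded; the factors are chosen so that all totals
come out right. This \emph{biproportional method} is used in several Swiss
cantons, see Pukelsheim \cite{Puk}.

The definition makes sense for any number $d$ of attributes. Cembrano, Correa
and Verdugo \cite{CCV} showed that for $d\ge3$ there may be no solution, and
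that deciding whether there is one is NP-complete. They also showed that a
solution exists (if there is a fractional one) when the totals in dimension
$j$ may be missed by $\alpha_j$ seats, where $\sum_j1/(\alpha_j+2)\le1$. Thus
errors of $d-2$ seats suffice. See \cite{CCDV} for extensions and an
application to Chile. These are worst-case results. They do not tell whether
non-existence is an accident of special vote counts or the normal state of
affairs.

When a solution exists, one wants to know how it deviates from exact
proportionality, and whom the deviations favour. For $d=1$ this question goes
back to Pólya \cite{Polya}. It was answered for random votes in
\cite{SPDD,HPS}, and for fixed votes and a random house size by Janson
\cite{J}, who found the limit distribution of the seat excess. Later work
treats districts that are apportioned separately \cite{BSS} and other
one-dimensional methods \cite{CJO}. For the biproportional method there are
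empirical studies, such as \cite{MZZ}, but we know of no limit theorem or
bias formula.

We answer both questions in Janson's model, for an arbitrary system of
margins. The answer to the first one is easy to state. Suppose that there are
$r$ independent constraints. Sample $r$ voters, and let $M$ be the
$r\times r$ matrix that records which classes they belong to. Then the
limiting probability that an apportionment exists is
\begin{equation}\label{intro}
 \frac{\E|\det M|}{\E(\det M)^2}.
\end{equation}
This equals 1 for $d\le2$. Much of the paper is devoted to estimating it for
$d\ge3$. For tables with entries of comparable size, it tends to 0 if and
only if at least two of the dimensions grow, and we find the rate. A single
requirement of gender parity is enough to cause this. In all our results the
house size tends to infinity before the table grows, cf.\ Problem~\ref{Pfin}.

Section~\ref{Snot} contains the definitions and Section~\ref{Smain} the
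results. The proofs occupy Sections \ref{Sgen}--\ref{Sapprox}.
Section~\ref{Spar} gives an exact formula for gender parity, and
Section~\ref{Srand} transfers the limit theorem to random votes and a
deterministic house size.

\section{Notation}\label{Snot}

Let $E$ be a set of $m$ \emph{cells}, with $v_e>0$ votes in cell $e$. The
constraints on a seat vector $s\in\Z^E$ are $As=b$. Here $b\in\Z^r$ is the
vector of \emph{margins} and $A$ is an integer matrix with $r<m$ rows and
with columns $a_e$, $e\in E$. We assume that $A\Z^E=\Z^r$, and that the row
space $\cR$ of $A$ contains $\one=(1,\dots,1)$. Put
\[
 \cL:=\ker A\subset\R^E,\qquad \Lambda:=\cL\cap\Z^E.
\]
For $B\subseteq E$, let $A_B$ be the submatrix with columns in $B$. We call
$B$ a \emph{basis} if $|B|=r$ and $\det A_B\ne0$.

The main example is a \emph{$d$-way table}, $E=[n_1]\times\dots\times[n_d]$.
Its \emph{classes} are the sets $\{e:e_j=i\}$. The rows of $A$ are the
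indicators of the classes, except that we omit the last class in each
dimension $j\ge2$, whose total is determined by the others. Then
$r=\sum_jn_j-d+1$, and the assumptions hold.

A \emph{scaling} is a vector $y_e=v_e\exp\ip{\lambda,a_e}$ with
$\lambda\in\R^r$. Fix a real number $\beta$. A \emph{rounded scaling} is a
vector $s\in\Z^E$ such that, for some scaling $y$,
\begin{equation}\label{round}
 s_e+\beta-1\le y_e\le s_e+\beta,\qquad e\in E.
\end{equation}
The values $\beta=1,\frac12,0$ give the roundings of D'Hondt, Sainte-Laguë
and Adams. An \emph{apportionment} is a rounded scaling with $As=b$. The
\emph{fair share} is the scaling $q$ with $Aq=b$, and the \emph{seat excess}
is
\[
 \Delta:=s-q.
\]
A scaling is determined by its margins, since $Ay=Ay'$ implies
$\sum_e(y_e-y'_e)(\log y_e-\log y'_e)=0$.

Fix a scaling $p$ with $\sum_ep_e=1$. We consider margins $b(N)=NAp+O(1)$,
where $N$ is the house size. If each class gets seats in proportion to its
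votes, then $p_e=v_e/\sum_fv_f$. As in \cite{J}, we let $N$ be uniform on
$\{1,\dots,N_0\}$ and let $N_0\to\infty$. Two assumptions are needed.

\begin{itemize}
\item We call $p$ \emph{generic} if every $\omega\in\Z^E$ with
$\ip{\omega,p}=0$ belongs to $\cR$. This holds when the $p_e$ are linearly
independent over $\mathbb Q$. It also holds for almost every $p$ with any
given $Ap$, so rational marginal shares are allowed.

\item Let $\cG_A$ be the closure of $\{NAp:N\ge1\}$ in $\R^r/\Z^r$; this is a
compact group. We call the margins \emph{regular} if
$b(N)=NAp+\delta(NAp)$ for large $N$, where $\delta:\cG_A\to\R^r$ is a
bounded Borel function that is continuous almost everywhere for Haar measure.
\end{itemize}

Margins are regular if each dimension is apportioned separately by a linear
divisor method or a quota method in the sense of \cite{J}, with ties broken
by a fixed priority. Indeed, if the shares are $\rho_i$, such a method rounds
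$N\rho_i+t\rho_i$ for a bounded $t$. The excess is thus a piecewise affine
function of the fractional parts of the $N\rho_i$, with finitely many
polyhedral pieces.

Finally, let $p^B:=\prod_{e\in B}p_e$, $D:=\diag(p)$ and
\[
 H:=DA^T(ADA^T)^{-1},\qquad \Pi:=I-HA.
\]
Then $\Pi H=0$, and $\Pi$ is the orthogonal projection onto $\cL$ for the
inner product $\ip{x,z}_p:=\sum_ex_ez_e/p_e$.

\section{Main results}\label{Smain}

\subsection{General margins}
Define
\begin{gather}
 Z:=\Pi\bigl([-\tfrac12,\tfrac12]^E\bigr),\qquad
 \mu:=(\tfrac12-\beta)\Pi\one,\label{Zmu}\\
 \kappa(p):=\frac{\sum_{|B|=r}|\det A_B|\,p^B}{\sum_{|B|=r}(\det A_B)^2\,p^B}.
 \label{kappa}
\end{gather}
The denominator in \eqref{kappa} is $\det(ADA^T)$, by the Cauchy--Binet
formula. If $M$ has $r$ independent columns, each equal to $a_e$ with
probability $p_e$, then \eqref{kappa} equals \eqref{intro}.

\begin{theorem}\label{Tgen}
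Let $p$ be generic and the margins regular, and let $N_0\to\infty$.
\begin{enumerate}
\item[(i)] The probability that an apportionment exists tends to $\kappa(p)$.
The probability that there is more than one tends to $0$.
\item[(ii)] Conditioned on existence, $\Delta$ converges in distribution, and
with all moments, to a random vector $X$ that is uniform on $\mu+Z$. It is
asymptotically independent of $b(N)-NAp$. In particular, the asymptotic bias
is $\mu$.
\end{enumerate}
\end{theorem}

Neither $\kappa(p)$ nor the distribution of $X-\mu$ depends on $\beta$, or on
the methods used for the margins. We have $\kappa(p)>0$ always, and
$\kappa(p)=1$ if and only if every basis has determinant $\pm1$. Standard
rounding is unbiased in every cell. No other $\beta$ has this property,
unless $(1/p_e)_{e\in E}\in\cR$.

\begin{example}
For $d=1$ we have $\Pi x=x-p\sum_ex_e$, so $\mu_e=(\beta-\frac12)(mp_e-1)$.
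This is the formula in \cite[Section 3.1]{J}.
\end{example}

\subsection{Two dimensions}
Here we allow a party to stand in only some districts. Let $E$ be the edge
set of a connected bipartite graph whose vertices are the districts $i$ and
the parties $j$. Let $A$ be its incidence matrix without the row of one
party $o$, the \emph{root}. This matrix is totally unimodular, and its bases
are the spanning trees. Hence $\kappa=1$, in agreement with \cite{BD}.

Regard the graph as an electrical network with conductances $p_e$. Let $R_e$
be the effective resistance between the ends of $e$. Let $G$ be the inverse
of the Laplacian with the row and column of $o$ removed.

\begin{theorem}\label{Ttwo}
For the biproportional method, the limit $X$ in Theorem~\ref{Tgen} has the
following properties.
\begin{enumerate}
\item[(i)] Its mean is
\[
 \mu_{ij}=(\beta-\tfrac12)\bigl(p_{ij}(x_i+y_j)-1\bigr),
\]
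where $x_i$ and $y_j$ are any numbers that make all row and column sums of
the array $p_{ij}(x_i+y_j)-1$, $ij\in E$, vanish.

\item[(ii)] Choose a spanning tree $T$ with probability proportional to
$p^T$, and direct it towards $o$. For $ij\in T$, let $V_{ij}=\frac12$ if the
edge points to the party $j$, and $V_{ij}=-\frac12$ otherwise. Given $T$, let
the remaining $V_e$ be independent and uniform on $(-\frac12,\frac12)$. Then
$X$ has the same distribution as $\mu+\Pi V$.

\item[(iii)] Let $\theta\in\R^E$ and $\eta:=\Pi^T\theta$. Let $W$ be the
matrix, indexed by the vertices other than $o$, with
$W_{ij}=-W_{ji}=p_{ij}\eta_{ij}$ for $ij\in E$ and all other entries $0$.
Then
\begin{equation}\label{var}
 \Var\ip{\theta,X}=\frac1{12}\sum_e(1+2p_eR_e)\eta_e^2
 -\frac14\tr\bigl((GW)^2\bigr).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{example}
Take $k$ districts and $\ell$ parties, with $p_{ij}=\rho_i\sigma_j$. (This is
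generic for almost all $\rho$ and $\sigma$.) Then $\Pi$ is the tensor product
of two one-dimensional projections, and
\[
 \mu_{ij}=-(\beta-\tfrac12)(k\rho_i-1)(\ell\sigma_j-1).
\]
Note the sign. Relative to the fair share, D'Hondt rounding works
\emph{against} a large party in a large district, and in its favour in a
small district.
\end{example}

\subsection{Three or more dimensions}
Consider a $d$-way table with $d\ge3$ and $n_1\ge\dots\ge n_d\ge2$. We call
the first two dimensions districts and parties, and put
\[
 k:=n_1,\qquad \ell:=n_2,\qquad g:=\sum_{j\ge3}(n_j-1).
\]
Thus $g$ is the number of constraints added to the biproportional problem. We
say that $p$ is \emph{$K$-balanced} if $K^{-1}\le mp_e\le K$ for all $e$.

\begin{theorem}\label{Tlarge}
There are constants $c,C>0$, depending only on $d$ and $K$, such that every
$K$-balanced $p$ satisfies
\begin{equation}\label{power}
 \Bigl(\frac{cg}{\ell}\Bigr)^{g/4}\le\kappa(p)\le
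 \Bigl(\frac{Cg}{\ell}\Bigr)^{g/4}
\end{equation}
and
\begin{equation}\label{expo}
 \kappa(p)\le C\ee^{-cg}.
\end{equation}
In particular, for fixed $d$ and $K$, we have $\kappa(p)\to0$ if and only if
$\ell\to\infty$.
\end{theorem}

For bounded $g$, each additional constraint thus costs a factor of order
$\ell^{-1/4}$. For an $n\times n\times n$ table, $\kappa=\ee^{-\Theta(n)}$.

One is therefore forced to relax the margins, as proposed in \cite{CCV}. The
next theorem says by how much.

\begin{theorem}\label{Tapprox}
Let $d\ge3$ and $n_1=\dots=n_d=n\ge2$. Let $p$ be generic and $K$-balanced,
and let the margins be regular.
\begin{enumerate}
\item[(i)] There are $c,C>0$, depending only on $K$, such that
\[
 \limsup_{N_0\to\infty}\P\Bigl(\tfrac1r\|As-b\|_1\le c\sqrt d
 \text{ for some rounded scaling }s\Bigr)\le C\ee^{-cr}.
\]
\item[(ii)] For every large $N$ there is a rounded scaling with
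$\frac1r\|As-b\|_1\le\frac12\sqrt d$. There is also one whose error in every
class is at most $C_0\sqrt d$, where $C_0$ is an absolute constant.
\end{enumerate}
\end{theorem}

So already for $d=3$, a positive proportion of the classes typically has to
get a wrong number of seats. For large $d$ the best possible error is of
order $\sqrt d$, to be compared with the bound $d-2$ from \cite{CCV}. The
main point here is (i); part (ii) combines an argument from \cite{CCV} with
known rounding results.

\begin{problem}\label{Pfin}
Find the probability of existence, for random votes, when the house size and
the table grow together. The case when $N$ is smaller than the number of
cells is of particular practical interest, and is not covered by our results.
\end{problem}

\section{Proofs for general margins}\label{Sgen}

We first replace the definition of an apportionment by a linear condition.

\begin{lemma}\label{Llin}
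Let $b=NAp+\delta\in\Z^r$ with $\delta$ in a fixed bounded set, and put
$\xi:=Np+H\delta$. For large $N$ the fair share exists, and $q=\xi+O(1/N)$.
There is a constant $C$ such that, for large $N$ and every $s\in\Z^E$ with
$As=b$,
\begin{enumerate}
\item[(i)] if $s$ is an apportionment, then $s-\xi\in\mu+(1+C/N)Z$;
\item[(ii)] if $s-\xi\in\mu+(1-C/N)Z$, then $s$ is an apportionment.
\end{enumerate}
The estimates are locally uniform in $p$.
\end{lemma}

\begin{proof}
The smooth map $\lambda\mapsto\sum_ep_e\exp\ip{\lambda,a_e}a_e$ has the value
$Ap$ and the invertible derivative $ADA^T$ at $0$. Since $\one\in\cR$,
positive multiples of scalings are scalings. The inverse function theorem
therefore shows the following, uniformly for $\delta'$ in a bounded subset of
$\R^r$: for large $N$, the scaling $y$ with $Ay=NAp+\delta'$ exists, and
\begin{equation}\label{ift}
 y=Np+H\delta'+O(1/N).
\end{equation}
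Taking $\delta'=\delta$ gives the claim on $q$. Condition \eqref{round} says
that $s-y$ lies in the cube $(\frac12-\beta)\one+[-\frac12,\frac12]^E$, which
$\Pi$ maps onto $\mu+Z$. Note also that $s-\xi\in\cL$.

(i) If $y$ satisfies \eqref{round}, then $Ay-NAp$ is bounded, so \eqref{ift}
applies. Since $\Pi H=0$,
\[
 s-\xi=\Pi(s-\xi)=\Pi(s-y)+O(1/N).
\]
The error term lies in $\cL$, and $Z$ is a convex neighbourhood of $0$ in
$\cL$.

(ii) Write $s-\xi=\Pi u=u-HAu$, where $u$ lies in the cube at distance at
least $C/(2N)$ from its boundary. Let $y$ be the scaling with $Ay=b-Au$. By
\eqref{ift}, $y=\xi-HAu+O(1/N)=s-u+O(1/N)$. Hence \eqref{round} holds if $C$
is large enough.
\end{proof}

The next lemma belongs to the theory of space-tiling zonotopes. For the
unimodular case, where the packing is a tiling, see McMullen \cite{McM} and,
for graphs, \cite{BHN}. We normalise volume in $\cL$ so that $\cL/\Lambda$
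has volume 1.

\begin{lemma}\label{Lpack}
The sets $Z+z$, $z\in\Lambda$, have disjoint interiors, and
$\vol Z=\kappa(p)$.
\end{lemma}

\begin{proof}
Let $0\ne z\in\Lambda$. If $x=\Pi u$ with $u\in[-\frac12,\frac12]^E$, then
\[
 \ip{x,z}_p=\ip{u,z}_p\le\frac12\sum_e\frac{|z_e|}{p_e}\le\frac12\ip{z,z}_p,
\]
because the $z_e$ are integers. For interior points $x$ the resulting
inequality is strict. Hence $x$ and $z-x$ cannot both be interior points of
$Z=-Z$. This proves the first claim.

Let the columns of $F$ be a basis of $\Lambda$, and let $F^B$ consist of the
rows of $F$ that are \emph{not} in $B$. If $|B|=r$, then
$|\det F^B|=|\det A_B|$. Indeed, both equal the order of
$\Z^E/(\Lambda+\Z^B)$ if this group is finite, and both vanish otherwise.

We have $\Pi=F(F^TD^{-1}F)^{-1}F^TD^{-1}$. Consider the parallelepiped
spanned by the images under $\Pi$ of the unit vectors indexed by
$E\setminus B$. By the Cauchy--Binet formula, its volume is
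\begin{equation}\label{para}
 \frac{|\det F^B|/p^{E\setminus B}}
 {\sum_{B'}(\det F^{B'})^2/p^{E\setminus B'}}
 =\frac{|\det A_B|\,p^B}{\sum_{B'}(\det A_{B'})^2p^{B'}}.
\end{equation}
The volume of a zonotope is the sum of the volumes of the parallelepipeds
spanned by its generators. Summing \eqref{para} gives $\kappa(p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tgen}]
Let $\T\cong\cL/\Lambda$ be the image of $\cL$ in $\R^E/\Z^E$; it is a closed
subgroup. With $\xi$ as in Lemma~\ref{Llin}, the set
\[
 \zeta_N:=\{s-\xi:s\in\Z^E,\ As=b(N)\}
\]
is a coset of $\Lambda$ in $\cL$. As a point of $\T$, it equals $-\xi$ modulo
$\Z^E$. We show first that this point is asymptotically uniform.

Let $\cG$ be the closure of $\{Np:N\ge1\}$ in $\R^E/\Z^E$. By Weyl's
criterion, $Np$ converges in distribution to a Haar distributed element $x$
of $\cG$. A character that is trivial on $\cG$ is given by some
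$\omega\in\Z^E$ with $\ip{\omega,p}\in\Z$. Genericity, applied to
$\omega-\ip{\omega,p}\one$, gives $\omega\in\cR$. So the character is trivial
on $\T$, and therefore $\T\subseteq\cG$.

Put $\psi(x):=-x-H\delta(Ax)$, so that $\zeta_N=\psi(Np)$. Since $Ax$ is Haar
distributed on $\cG_A$, regularity and the continuous mapping theorem give
\[
 \bigl(\zeta_N,\;b(N)-NAp\bigr)\overset{\mathrm d}\longrightarrow
 \bigl(\psi(x),\delta(Ax)\bigr).
\]
In particular, $\psi(x)\in\T$ almost surely. For $t\in\T$, the element $x+t$
has the same distribution as $x$, while $\psi(x+t)=\psi(x)-t$ and
$A(x+t)=Ax$. Hence $\psi(x)$ is uniform on $\T$ and independent of
$\delta(Ax)$.

The image of $\mu+\partial Z$ in $\T$ is a closed null set. Thus, with
probability tending to 1, the coset $\zeta_N$ contains no point of
$\mu+(1+C/N)Z$ outside $\mu+(1-C/N)Z$. On this event, Lemma~\ref{Llin} shows
that the apportionments correspond exactly to the points of $\zeta_N$ in the
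interior of $\mu+Z$. By Lemma~\ref{Lpack}, this interior maps injectively
onto an open subset of $\T$ with measure $\kappa(p)$ and null boundary. This
proves (i), and also the joint convergence in (ii), since
$\Delta=s-\xi+O(1/N)$. The moments converge because $\Delta$ is bounded, by
Lemma~\ref{Llin}(i).
\end{proof}

\section{Proofs for two dimensions}\label{Stwo}

In this case $Z$ is the Voronoi cell of the lattice of integer flows. Its
decomposition by spanning trees is known; see de Jong and Shokrieh
\cite{dJS}, who use it to compute the mean of $\ip{x,x}_p$ over $Z$. We
include a short proof.

\begin{proof}[Proof of Theorem~\ref{Ttwo}]
(i) The vector $\Pi\one$ is the unique element of $\cL$ that differs from
$\one$ by an element of $D\cR$, and $\cR$ consists of the arrays $x_i+y_j$.

(ii) Let $x\in Z$. The vectors $u$ with $\Pi u=x$ are
$u_{ij}=x_{ij}+p_{ij}(\phi_i-\phi_j)$, where $\phi$ is a function on the
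vertices with $\phi_o=0$. The $\phi$ with $u\in[-\frac12,\frac12]^E$ form a
non-empty compact set; choose one for which the sum of the values is largest.
Draw an arrow from $i$ to $j$ if $u_{ij}=\frac12$, and from $j$ to $i$ if
$u_{ij}=-\frac12$.

Every vertex has a directed path to $o$. Otherwise, no arrow would leave the
set of vertices without such a path, and $\phi$ could be increased slightly
on this set. So the arrows contain a spanning tree $T$ directed towards $o$.
Then $x$ lies in the parallelepiped $Z_T\subseteq Z$ on which $\Pi V$ is
uniform given $T$.

Thus the $Z_T$ cover $Z$. By \eqref{para}, $\vol Z_T$ is the probability of
$T$. These volumes add up to $1=\vol Z$, so the overlaps are null sets and
$\Pi V$ is uniform on $Z$.

(iii) Put $\eta_{ji}:=-\eta_{ij}$ and $p_{ji}:=p_{ij}$. Let $S$ be the sum of
$\eta_{xy}$ over the directed edges $x\to y$ of $T$. By Kirchhoff's formula,
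$\P(e\in T)=p_eR_e$. Conditioning on $T$, we obtain
\begin{equation}\label{var1}
 \Var\ip{\theta,X}=\Var\ip{\eta,V}
 =\frac1{12}\sum_e(1-p_eR_e)\eta_e^2+\frac14\Var S.
\end{equation}
Let $L(t)$ be the Laplacian with directed weights $p_{xy}\ee^{t\eta_{xy}}$,
with the row and column of $o$ removed. The directed matrix-tree theorem
gives $\E\ee^{tS}=\det L(t)/\det L(0)$. Since $\Pi DA^T=0$, we have
$AD\eta=0$. Thus $L'(0)$ has zero diagonal, and $L'(0)=-W$. Further, $L''(0)$
is the reduced Laplacian with conductances $p_e\eta_e^2$. Differentiating
$\log\det L(t)$ twice, we find
\[
 \Var S=\tr\bigl(GL''(0)\bigr)-\tr\bigl((GW)^2\bigr)
 =\sum_ep_eR_e\eta_e^2-\tr\bigl((GW)^2\bigr).
\]
Together with \eqref{var1}, this is \eqref{var}.
\end{proof}

\section{Proofs for three or more dimensions}\label{Slarge}

In this section $p$ is $K$-balanced, and $c,C$ are positive constants that
depend only on $d$ and $K$ and may change from line to line.

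Regard each cell $e$ as an edge between the district $e_1$ and the party
$e_2$, with conductance $p_e$. This gives a bipartite multigraph, in which
the total conductance between any district and any party lies between
$1/(Kk\ell)$ and $K/(k\ell)$. Let $o$ be the last party. Let $A'$, with
columns $a'_e$, consist of the $k+\ell-1$ rows of $A$ that belong to
districts and parties. Put
\[
 \tau:=\sum_Tp^T=\det(A'DA'^T),\qquad \nu:=\prod_{j\ge3}n_j^{-n_j},
\]
where the sum is over spanning trees. From now on, a random $T$ has the
distribution $p^T/\tau$.

The ratio $\det(ADA^T)/\tau$ is the determinant of a Schur complement, whose
quadratic form is
$\theta\mapsto\min_\phi\sum_ep_e\ip{(\phi,\theta),a_e}^2$ on $\R^g$. This
form is within a factor $K$ of the one for uniform $p$. The latter is block
diagonal. Its block for dimension $j$ is the covariance matrix of $n_j-1$
class indicators, which has determinant $n_j^{-n_j}$. Hence
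\begin{equation}\label{schur}
 K^{-g}\tau\nu\le\det(ADA^T)\le K^g\tau\nu.
\end{equation}

It remains to estimate the numerator in \eqref{kappa}. We shall use that it
is the volume of the zonotope $Y:=\{ADx:x\in[0,1]^E\}\subset\R^r$, so that
\begin{equation}\label{kY}
 \kappa(p)=\vol Y/\det(ADA^T).
\end{equation}

\subsection{The random spanning tree}
We use two standard facts, see \cite[Section 4.1]{LP}. By Wilson's algorithm,
$T$ may be built from $o$ by successively adding loop-erased random walks,
started at the vertices in any order and stopped when they hit the current
tree. Moreover, suppose that we are given an initial segment $\gamma$, ending
at $x$, of the loop-erased walk to $o$. Then the next vertex is $y$ with
probability proportional to $f(y)$ times the conductance between $x$ and $y$.
Here $f(y)$ is the probability that the random walk from $y$ hits $o$ before
$\gamma$.

Let $\dep(x)$ be the distance from $x$ to $o$ in $T$.

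\begin{lemma}\label{Ltree}
\textup{(i)} For every vertex $x$ and integer $t\ge1$,
$\E\dep(x)^t\le(Ct\ell)^{t/2}$.

\textup{(ii)} The subtree of $T$ spanned by $o$ and at most $2g$ given
vertices has at most $C\sqrt{g\ell}$ edges on average.
\end{lemma}

\begin{proof}
(i) Suppose that $\gamma$ ends at a district and contains $j$ parties; then
$j+1\le\ell$. A walk from a party outside $\gamma\cup\{o\}$ enters the set
consisting of these $j$ parties and $o$ by a step from a district. Hence
$f(y)\le K^2/(j+1)$ for every party $y\ne o$. The next vertex is therefore
$o$ with probability at least
\[
 \frac1{1+K^4\ell/(j+1)}\ge\frac{j+1}{2K^4\ell}.
\]
Consequently, for every integer $u\ge0$, the path from $x$ contains more than
$u$ parties besides $o$ with probability at most $\exp(-u^2/(4K^4\ell))$.
Since the path alternates between districts and parties, (i) follows.

(ii) Run Wilson's algorithm from the given vertices $x_i$, and let
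$J:=\lceil\sqrt{g\ell}\rceil$. The branches that are started while the tree
has fewer than $J$ parties contain at most $J+\max_i\dep(x_i)$ parties
together. By (i),
\[
 \E\max_i\dep(x_i)\le\Bigl(\sum_i\E\dep(x_i)^2\Bigr)^{1/2}\le C\sqrt{g\ell}.
\]
For a later branch, each step from a district hits the tree with probability
at least $J/(K^2\ell)$. Such a branch thus adds at most $K^2\ell/J$ parties
on average. The expected total number of parties is therefore at most
$C\sqrt{g\ell}$. The number of districts exceeds the number of parties by at
most $2g$, and $g\le d\ell$.
\end{proof}

\subsection{The upper bound in (\ref{power})}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
 \kappa(p)^2\le\frac{\sum_{B\text{ basis}}p^B}{\det(ADA^T)}.
\end{equation}
(Comparing the number of bases with the sum of the squared determinants is
the way Kalai \cite{Kalai} showed that hypertrees have large torsion.)

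If $B$ is a basis, then $A'_B$ has full rank, so $B$ is a connected spanning
subgraph. We count these by depth-first search, as in \cite{GW}. A search
from $o$ splits $B$ into a spanning tree $T$ and $g$ further edges, each of
which joins a vertex to one of its ancestors in $T$. The total weight of all
such edges in $E$ is at most
\[
 \alpha(T):=\frac K{k\ell}\sum_x\dep(x).
\]
There are $k+\ell\le2k$ vertices. Minkowski's inequality and
Lemma~\ref{Ltree}(i) thus give
\[
 \sum_{B\text{ basis}}p^B\le\frac{\tau\E\alpha(T)^g}{g!}
 \le\frac\tau{g!}\Bigl(\frac{Cg}\ell\Bigr)^{g/2}.
\]
By induction, using $(1+1/n)^{n+1}\le4$,
\begin{equation}\label{nn}
 n^n\le4^{n-1}(n-1)!.
\end{equation}
Hence $1/\nu\le4^gg!$. Now \eqref{schur} and \eqref{CS} yield
$\kappa(p)^2\le(Cg/\ell)^{g/2}$.

\subsection{The lower bound in (\ref{power})}
We slice $Y$ according to the district and party coordinates. Let $\Phi$ and
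$\varphi$ be the standard normal distribution function and density, and
define
\[
 \Psi(\phi):=\sum_ep_e\Phi(\ip{\phi,a'_e})\,a'_e,\qquad\phi\in\R^{k+\ell-1}.
\]
This map is the gradient of a strictly convex function, so it is injective.
By the Cauchy--Binet formula, its Jacobian is
$\sum_Tp^T\prod_{e\in T}\varphi(\ip{\phi,a'_e})$. Since $\det A'_T=\pm1$,
this is $\tau$ times the density of the following random $\phi$: choose $T$,
and let $\ip{\phi,a'_e}$, $e\in T$, be independent standard normal variables.

Choose $c_0>0$ such that $\Phi(-|t|)\ge c_0\ee^{-t^2}$ for all $t$. Put
\[
 w_e:=c_0\exp\bigl(-\ip{\phi,a'_e}^2\bigr),\qquad \bar w:=\frac1m\sum_ew_e.
\]
Note that $w_e$ depends only on $e_1$ and $e_2$. For $j\ge3$, let
$\theta_j\in[-1,1]^{n_j}$ have sum 0, and define
\[
 x_e:=\Phi(\ip{\phi,a'_e})+\frac{w_e}{dKmp_e}\sum_{j\ge3}\theta_j(e_j).
\]
Then $x\in[0,1]^E$ and $A'Dx=\Psi(\phi)$. For $j\ge3$, the second term adds
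$\bar w\theta_j(i)/(dKn_j)$ to the coordinate of $ADx$ for the class
$\{e_j=i\}$.

The first $n_j-1$ coordinates of $\theta_j$ range over a set of volume at
least 1. (Choose them successively so that the partial sums stay in
$[-1,1]$.) Hence the slice of $Y$ over $\Psi(\phi)$ has $g$-dimensional
volume at least $\nu(\bar w/(dK))^g$. Integrating, and using \eqref{schur}
and \eqref{kY}, we obtain
\begin{equation}\label{low}
 \kappa(p)\ge(dK^2)^{-g}\E\bar w^g.
\end{equation}

The moment $\E\bar w^g$ is an average of terms $\E(w_{f_1}\cdots w_{f_g})$
with $f_1,\dots,f_g\in E$. Fix such cells. Given $T$, let $Q$ be the matrix
with columns $(A'_T)^{-1}a'_{f_i}$. The vector $(\ip{\phi,a'_{f_i}})_i$ is
then centred normal with covariance matrix $Q^TQ$. Thus
\begin{align*}
 \E(w_{f_1}\cdots w_{f_g}\mid T)&=c_0^g\det(I+2Q^TQ)^{-1/2}\\
 &\ge c^g\det(I+Q^TQ)^{-1/2}.
\end{align*}

The $i$th column of $Q$ is supported on the path in $T$ between the ends of
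$f_i$. So $Q$ has at most $u$ non-zero rows, where $u$ is the number of edges
in the subtree spanned by $o$ and the ends of $f_1,\dots,f_g$. Since $A'$ is
totally unimodular, so is the matrix obtained by stacking $I$ on $Q$. The
Cauchy--Binet formula therefore gives
\[
 \det(I+Q^TQ)\le\binom{g+u}g\le\bigl(\ee(1+u/g)\bigr)^g.
\]
By Lemma~\ref{Ltree}(ii), $1+\E u/g\le C\sqrt{\ell/g}$. Jensen's inequality
now yields $\E(w_{f_1}\cdots w_{f_g})\ge(cg/\ell)^{g/4}$, and the lower bound
follows from \eqref{low}.

\subsection{The exponential bound}
The upper bound in \eqref{power} says nothing when $g$ is comparable to
$\ell$. In that range we show that $Y$ fills an exponentially small part of a
box.

Let $\rho:=Ap$, and index the rows of $A$ by $\iota$. Then
$Y\subseteq\prod_\iota[0,\rho_\iota]$. Write a uniformly random point of this
box as $(\rho_\iota(1+U_\iota)/2)_\iota$, where the $U_\iota$ are independent
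and uniform on $[-1,1]$. We write $U_{j,i}$ for the variable of the class
$\{e_j=i\}$, and put $U_{j,i}:=0$ for the omitted classes. Define
\[
 \Theta:=\sideset{}{'}\sum_\iota\rho_\iota U_\iota^2
 -\sum_ep_e\bigl|U_{1,e_1}+U_{2,e_2}+U_{3,e_3}\bigr|,
\]
where the first sum is over the rows in the first three dimensions.

If the point equals $ADx\in Y$, then
$\rho_\iota U_\iota=\sum_{e\in\iota}p_e(2x_e-1)$. Multiplying by $U_\iota$
and summing, we see that $\Theta\le0$. On the other hand, the sum of three
independent uniform variables on $[-1,1]$ has mean absolute value $13/16$,
and omitting terms only decreases this. Hence
\[
 \E\Theta\ge\frac13\Bigl(3-\frac{2K}{n_3}\Bigr)-\frac{13}{16}\ge\frac18
 \qquad\text{if }n_3\ge11K.
\]
(With two dimensions instead of three, both main terms would be $2/3$.)

Changing $U_\iota$ changes $\Theta$ by at most $3\rho_\iota$, and
$\sum'\rho_\iota^2\le3K/n_3$. The bounded differences inequality \cite{McD}
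gives $\P(\Theta\le0)\le\exp\bigl(-2(\E\Theta)^2/\sum'9\rho_\iota^2\bigr)$.
Therefore
\begin{equation}\label{box}
 \vol Y\le\ee^{-cn_3}\prod_\iota\rho_\iota\qquad\text{if }n_3\ge11K.
\end{equation}

Next, $\det(ADA^T)=\det\Gamma\cdot\prod_\iota\rho_\iota$, where
\[
 \Gamma:=\diag(\rho)^{-1/2}ADA^T\diag(\rho)^{-1/2}.
\]
The diagonal blocks of $\Gamma$ are identity matrices, and the entries in the
block $(j,j')$ are at most $K^2/\sqrt{n_jn_{j'}}$. So the eigenvalues
$1+\epsilon_i$ of $\Gamma$ satisfy
\begin{equation}\label{eig}
 \sum_i\epsilon_i=0,\qquad\sum_i\epsilon_i^2\le d^2K^4.
\end{equation}

To bound the least eigenvalue, regard a vector in $\R^r$ as a family of
functions $f_j$ on $[n_j]$ with $f_j(n_j)=0$ for $j\ge2$. For the uniform
distribution on $E$,
\[
 S:=\E\Bigl(\sum_jf_j\Bigr)^2=\sum_j\Var f_j+\Bigl(\sum_j\E f_j\Bigr)^2.
\]
For $j\ge2$ we have $(\E f_j)^2\le n_j\Var f_j\le\ell S$. It follows that
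$|\E f_1|\le d\sqrt{\ell S}$, and so $\sum_j\E f_j^2\le C\ell S$. Passing
from the uniform distribution to $p$ costs a factor $K^2$. Thus
$1+\epsilon_i\ge c/\ell$, which implies
$\log(1+\epsilon_i)\ge\epsilon_i-C\epsilon_i^2\log\ell$. By \eqref{eig},
$\det\Gamma\ge\ell^{-C}$.

Since $n_3\ge g/d$, we obtain from \eqref{kY} and \eqref{box}
\begin{equation}\label{poly}
 \kappa(p)\le\ell^C\ee^{-cg}\qquad\text{if }n_3\ge11K.
\end{equation}
Let $C_1$ be the constant in the upper bound in \eqref{power}. If
$\ell\ge\ee C_1g$, that bound gives \eqref{expo}. If $\ell<\ee C_1g$ and
$n_3\ge11K$, then \eqref{poly} gives \eqref{expo}. If $n_3<11K$, then $g$ is
bounded, and \eqref{expo} follows from $\kappa\le1$.

Finally, let $\ell\to\infty$. Then $\kappa\to0$ by \eqref{power} along
subsequences where $g$ is bounded, and by \eqref{expo} along subsequences
where $g\to\infty$. If $\ell$ is bounded, then so is $g$, and \eqref{power}
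bounds $\kappa$ away from 0. This completes the proof of
Theorem~\ref{Tlarge}.\qed

\section{Errors in the margins}\label{Sapprox}

\begin{proof}[Proof of Theorem~\ref{Tapprox}]
(i) For each fixed $z\in\Z^r$, the margins $b(N)+z$ are regular. By
Theorem~\ref{Tgen}, the probability that some rounded scaling has $As-b=z$
tends to $\kappa(p)$. Since
$\sum_{z\in\Z^r}\ee^{-t\|z\|_1}=\coth(t/2)^r$, the number of $z$ with
$\|z\|_1\le\alpha r$ is at most $\chi(\alpha)^r$, where
\[
 \chi(\alpha):=\inf_{t>0}\ee^{t\alpha}\coth(t/2).
\]
Here $\chi(\alpha)\to1$ as $\alpha\to0$, and $t=1/\alpha$ gives
$\chi(\alpha)\le\ee(1+2\alpha)$. It suffices to show that
$\chi(c\sqrt d)^r\kappa(p)\le C\ee^{-cr}$.

We have $\sum_{|B|=r}p^B\le1/r!$. For uniform $p$, the computation leading to
\eqref{schur} gives $\det(ADA^T)=n^{-dn}$, so in general
$\det(ADA^T)\ge K^{-r}n^{-dn}$. Since $r-1=d(n-1)$, \eqref{nn} gives
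$n^{dn}\le(4(r-1)/d)^{r-1}$. Also $r!\ge((r-1)/\ee)^{r-1}$ and $d\le r$.
Thus \eqref{CS} yields
\[
 \kappa(p)^2\le K(4\ee K/d)^{r-1}\le r(4\ee K/d)^r.
\]
If $d\ge d_0(K)$ and $c=c(K)$ is small, it follows that
$\chi(c\sqrt d)^r\kappa(p)\le\sqrt r\,2^{-r}$. For the finitely many
$d<d_0(K)$, use \eqref{expo} and $g\ge r/4$, and decrease $c$ so that
$\chi(c\sqrt d)$ is close enough to 1.

(ii) We use the linear relaxation from \cite{CCV}. Let $t_0$ be the least
integer greater than $-\beta$. Let $f_e$ be a continuous function on
$[t_0,\infty)$ with slope $\log((t+\beta)/v_e)$ on $[t,t+1]$ for each integer
$t\ge t_0$; it is convex. Minimise $\sum_ef_e(x_e)$ subject to $Ax=b$. The
feasible set is compact, and it contains $q$ when $N$ is large.

Let $x$ be an extreme point of the set of minimisers. At most $r$ of its
coordinates are non-integers. Otherwise some non-zero vector in $\cL$ would
be supported on these coordinates, and the objective would be locally linear,
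hence constant, in that direction.

By linear programming duality, there is a $\lambda$ such that
$\ip{\lambda,a_e}$ is a subgradient of $f_e$ at $x_e$ for every $e$. The
corresponding scaling has $y_e=\lfloor x_e\rfloor+\beta$ if $x_e\notin\Z$,
and $x_e+\beta-1\le y_e\le x_e+\beta$ otherwise. Hence every $s$ with
$s_e\in\{\lfloor x_e\rfloor,\lceil x_e\rceil\}$ is a rounded scaling.

Round the coordinates independently, with $\E s=x$. Each cell belongs to $d$
classes, so $\E\|As-b\|_2^2\le dr/4$. Some outcome therefore has
$\|As-b\|_1\le r\sqrt d/2$.

For the last assertion, and only there, we use the recently proved Komlós
conjecture, see \cite{KL,GFL}. It says that there is an absolute constant
$C_0$ such that any finite family of vectors of Euclidean norm at most 1 has
a signed sum with all coordinates in $[-C_0,C_0]$. The incidence vectors of
the cells have norm $\sqrt d$. If $x$ is dyadic, we remove its binary digits
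one at a time, starting with the last, as in \cite{LSV}. Removing the digit
$2^{-i}$ by such a signing changes each class total by at most
$2^{-i}C_0\sqrt d$, so the total error is at most $C_0\sqrt d$. The general
case follows by approximation, since $x$ has only finitely many roundings.
\end{proof}

\section{Gender parity}\label{Spar}

For a $k\times\ell\times2$ table with uniform $p$, the probability $\kappa$
can be computed exactly. The uniform $p$ is not generic, but $\kappa$ is
continuous, so the formula describes generic tables close to the uniform one.

\begin{theorem}
Let $t_h:=\prod_{i=0}^{h-1}(1-i/k)(1-i/\ell)$. For the uniform
$k\times\ell\times2$ table,
\begin{equation}\label{parity}
 \kappa=2\sum_{h=1}^{\ell}(t_h-t_{h+1})\binom{2h}h4^{-h}.
\end{equation}
As $k\ge\ell\to\infty$,
\[
 \kappa\sim\frac{2^{3/4}\,\Gamma(3/4)}{\sqrt\pi}
 \Bigl(\frac1k+\frac1\ell\Bigr)^{1/4}.
\]
\end{theorem}

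\begin{proof}
We use \eqref{intro}, with $r=k+\ell$. If $\det M\ne0$, then the sampled
edges form a connected spanning multigraph. Such a multigraph has exactly one
cycle, of length $2h$ say, where $h=1$ means a double edge. Then $|\det M|$
is the absolute value of the alternating sum of the gender indicators around
the cycle. Given the multigraph, this sum is distributed as
$\operatorname{Bin}(2h,\frac12)-h$. Its first two absolute moments are
$h\binom{2h}h4^{-h}$ and $h/2$.

There are $(k\ell)^ht_h/(2h)$ cycles of length $2h$. Here a double edge is
counted with weight $\frac12$, which accounts for the smaller number of
orderings of the sample. By the matrix-tree theorem, a cycle has
\[
 \ell^{k-h}k^{\ell-h}\bigl(1-(1-h/k)(1-h/\ell)\bigr)
\]
completions to a connected spanning multigraph with no other cycle. So the
probability of obtaining a connected spanning multigraph with a cycle of
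length $2h$ is proportional to $(t_h-t_{h+1})/h$. Since
$\sum_h(t_h-t_{h+1})=1$, this gives \eqref{parity}.

Let $\varepsilon:=1/k+1/\ell$, and let $h$ be random with probabilities
$t_h-t_{h+1}$. Then $h\sqrt\varepsilon$ converges in distribution to a
variable $R$ with $\P(R>x)=\ee^{-x^2/2}$. The bound
$t_h-t_{h+1}\le h\varepsilon$ shows that $(h\sqrt\varepsilon)^{-1/2}$ is
uniformly integrable. Finally, $\binom{2h}h4^{-h}\sim(\pi h)^{-1/2}$ and
$\E R^{-1/2}=2^{-1/4}\Gamma(3/4)$.
\end{proof}

\begin{example}
For $k=\ell=2$, formula \eqref{parity} gives $\kappa=15/16$. For 29 districts
and 8 parties it gives $\kappa\approx0.68$.
\end{example}

\section{Random votes}\label{Srand}

As in one dimension \cite{HPS,J}, the randomness may be put in the votes
instead of the house size.

\begin{theorem}
Let $p$ have an absolutely continuous distribution on the simplex. Let $b(N)$
be a measurable function of $N$ and $Ap$, with $b(N)-NAp$ uniformly bounded.
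Given $p$, let $X$ be uniform on the set $\mu+Z$ in \eqref{Zmu}. Then, for
every bounded continuous $f$ and deterministic $N\to\infty$,
\[
 \E\bigl[f(p,\Delta);\ \text{an apportionment exists}\bigr]
 \to\E\bigl[\kappa(p)f(p,X)\bigr].
\]
In particular, the probability of existence tends to $\E\kappa(p)$.
\end{theorem}

\begin{proof}
By dominated convergence, we may condition on $Ap$. Then $p$ has a density on
a translate of $\cL$, and $\delta_N:=b(N)-NAp$ is deterministic. It suffices
to consider subsequences along which $\delta_N$ converges, say to $\delta$.

The non-trivial characters of $\T$ are given by the vectors
$\omega\in\Z^E\setminus\cR$. For such an $\omega$ and any bounded continuous
$u$, the Riemann--Lebesgue lemma gives
\[
 \E\bigl[u(p)\exp\bigl(2\pi\mathrm i\ip{\omega,Np+H\delta}\bigr)\bigr]\to0;
\]
note that $H$ depends on $p$ but not on $N$. Replacing $\delta$ by $\delta_N$
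changes the expectation by $o(1)$. Hence $\zeta_N$ is asymptotically uniform
on $\T$ and independent of $p$. Since Lemma~\ref{Llin} is locally uniform in
$p$, the last paragraph of the proof of Theorem~\ref{Tgen} applies to the
pair $(p,\zeta_N)$ and gives the result.
\end{proof}

\end{document}
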